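\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newtheorem{corollary}{Corollary}
\newcommand{\vc}{\operatorname{vc}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\bG}{\overline{G}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Optimal Ortho-polygon Visibility Representations\\of 1-plane Graphs with Variable Embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ortho-polygon visibility representation (OPVR) draws the vertices of a graph as disjoint orthogonal polygons and its edges as horizontal or vertical lines of sight. Its vertex complexity is the largest number of reflex corners of a polygon. Di Giacomo \emph{et al.} minimize the vertex complexity in polynomial time when the embedding is fixed. We show that, for a 2-connected 1-plane graph with $n$ vertices, it can be minimized over all embeddings with the same crossing pairs in $n^{2+o(1)}$ time. The problem becomes NP-hard if either cut vertices or two crossings per edge are allowed. We also determine the worst-case vertex complexity of 1-plane graphs without assuming 3-connectivity. If deleting two vertices leaves at most $s$ components, it is $6s-2$ when the embedding is preserved and $6s-4$ when any 1-planar embedding may be used. For graphs without W-configurations, the known bound of $22$, which needs a change of embedding, drops to $2$, and the bound is $5$ with no such change. All these bounds are tight. Our main tool is an exact min-max formula for the vertex complexity of a 1-plane graph.
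\end{abstract}

\section{Introduction}

In a \emph{visibility representation} the vertices of a graph are geometric objects and the edges are lines of sight between them. The classical model for non-planar graphs uses axis-aligned rectangles that see each other horizontally or vertically. Recognizing the graphs that can be drawn in this way is NP-hard~\cite{Sh}, while the problem is polynomial if the topology of the drawing is prescribed~\cite{BLM,SW}. In particular, Biedl \emph{et al.}~\cite{BLM} proved that a \emph{1-plane graph} (an embedded graph with at most one crossing per edge) can be drawn with rectangles if and only if it avoids three patterns, called B-, W-, and T-configurations.

Di Giacomo \emph{et al.}~\cite{D} replaced rectangles with orthogonal polygons, and measured the resulting \emph{ortho-polygon visibility representations} (OPVRs) by their \emph{vertex complexity}, the maximum number of reflex corners of a polygon. Their main algorithm takes an embedded graph and computes an embedding-preserving OPVR of minimum vertex complexity, if there is one, in $O(n^{5/2}\log^{3/2}n)$ time. They also proved that every 1-plane graph has an OPVR, that vertex complexity $12$ suffices if the graph is 3-connected, and that $\Omega(n)$ may be needed if it is 2-connected. Liotta \emph{et al.}~\cite{LMT} later showed that the worst case for 3-connected graphs is $4$ or $5$.

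For a 2-connected graph, the optimum for the given embedding can be very far from the optimum for the given crossings. Take two vertices $u,v$ and many paths $u,a_i,b_i,v$, the first edge of each crossing its last edge. Depending on how these paths are flipped, the optimum ranges from $0$ to $\Omega(n)$. The only result of~\cite{D} that exploits this freedom is an upper bound: a 2-connected 1-plane graph without W-configurations has a 1-planar OPVR of vertex complexity at most $22$. In this paper we optimize over the embedding exactly. Our results are the following.

\begin{itemize}
\item In Section~\ref{se:minmax} we prove a min-max formula for the vertex complexity of an arbitrary 1-plane graph. It implies that maximizing the number of rectangles, a problem raised in~\cite{D}, is NP-hard.

\item In Section~\ref{se:opt} we prove our main result. For a 2-connected 1-plane graph, an OPVR of minimum vertex complexity over all embeddings with the same crossing pairs can be computed in $n^{2+o(1)}$ time.

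\item In Section~\ref{se:hard} we show that both hypotheses are needed, unless $\mathrm P=\mathrm{NP}$. The problem is NP-hard for connected 1-plane graphs. For 2-connected graphs with two crossings per edge, it is NP-hard even to distinguish vertex complexity $0$ from $n^{1-\varepsilon}$.

\item In Section~\ref{se:bounds} we prove the bounds in the table below for all 1-plane graphs. Each is tight for every $s\ge1$ and $\omega\ge0$. The case $\omega=0$ replaces $22$ with $2$, and the case $s=1$ meets the lower bound of~\cite{LMT}. The second row also characterizes the families with constant vertex complexity, as asked in~\cite{D}.
\end{itemize}

\begin{center}
\begin{tabular}{lcc}
\hline
Hypothesis & Given embedding & Best 1-planar embedding\\
\hline
$\le s$ components after deleting two vertices & $6s-2$ & $6s-4$\\
$\le\omega$ disjoint W-configurations per vertex pair & $6\omega+5$ & $6\omega+2$\\
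\hline
\end{tabular}
\end{center}

Definitions are collected in Section~\ref{se:prelim}, and open problems in Section~\ref{se:concl}.

Several earlier works are close to ours. Changes of embedding that keep the crossing pairs were studied by Hong and Nagamochi~\cite{HN} for straight-line drawings. Brandenburg~\cite{Br} draws every 1-planar graph with T-shapes, which have two reflex corners, but his drawings need not be 1-planar. The angle count that forces reflex corners into a configuration is from~\cite{BLM,LMT}, and the idea of assigning configurations to vertices through Hall's theorem is from~\cite{LMT}. Solving one flow problem per node of an $SPQR$-tree is a known scheme in orthogonal drawing (see, e.g.,~\cite{BKRW}). The difficulty here is that the two flips of a component prescribe two different turns, with nothing in between, and that the components share the reflex corners of their common vertices.

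\section{Preliminaries}\label{se:prelim}

Input graphs are simple and connected, with at least three vertices. In all drawings two edges share at most one point, which is a common end or a proper crossing. The \emph{planarization} of a drawing has a \emph{dummy} vertex at each crossing. Its other vertices are \emph{real}, and its edges incident to dummy vertices are \emph{fragments}. An \emph{embedding} is the planar embedding of the planarization, outer face included.

An OPVR maps the vertices to disjoint orthogonal polygons and each edge to a horizontal or vertical segment that joins the polygons of its ends, away from their corners, and meets no polygon elsewhere. For an embedded graph $G$, let $\vc(G)$ be the minimum vertex complexity of an OPVR with the embedding of $G$. A \emph{re-embedding} of $G$ is an embedding of the same graph in which each edge crosses the same edges in the same order. We write $\vc^*(G)$ for the minimum of $\vc$ over all re-embeddings of $G$.

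Let $G$ be 1-plane. A \emph{$uv$-link} is either the edge $(u,v)$, crossed or not, or a path formed by fragments $(u,p)$ and $(p,v)$ of two different edges that cross at $p$. It is \emph{straight} in the first case and \emph{bent} in the second. The other two fragments at $p$ leave a bent link on the same side, its \emph{heavy} side, and we say that the link \emph{leans} to that side. The opposite side is \emph{light}. The ends of a link are distinct, two $uv$-links share only their ends, and no edge of $G-\{u,v\}$ meets a bent $uv$-link.

A \emph{configuration} is a simple cycle of the planarization, of one of the following three kinds, all of whose bent links lean to its interior (its bounded side). A \emph{B-configuration} consists of a straight link and a bent link, a \emph{W-configuration} of two bent links, and a \emph{T-configuration} of three bent links~\cite{BLM,Th}. The real vertices of the cycle are its \emph{poles}. The \emph{weight} $\wt(C)$ is $2$ for a W-configuration $C$ and $1$ for the other kinds. A \emph{packing} $\C$ is a set of configurations with pairwise disjoint interiors. Its total weight is $\wt(\C)$ and its set of poles is $U(\C)$.

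A \emph{wedge} is the angle between two consecutive edges at a real vertex. We shall place \emph{tokens}, which stand for reflex corners, in the wedges. A configuration $C$ is \emph{satisfied} if its poles have, in total, at least $\wt(C)$ tokens in its interior.

We use two forms of the max-flow min-cut theorem~\cite[Chapter 11]{Sch}. Integer supplies that sum to zero can be routed by an integer flow, unless the supply of some node set exceeds the capacity leaving it (Gale). An integer circulation exists, unless the lower bounds entering some node set exceed the capacity leaving it (Hoffman). With $m$ arcs and polynomially bounded data, both problems can be solved deterministically in $m^{1+o(1)}$ time~\cite{vdB}.

\section{The Flow Model and a Min-Max Theorem}\label{se:minmax}

We recall the model of~\cite{D}, which builds on that of Tamassia~\cite{Ta}. The \emph{planarized expansion} $\bG$ of an embedded graph $G$ arises from the planarization by replacing each real vertex $v$ with a cycle that has one \emph{expansion edge} per wedge of $v$. This cycle bounds the \emph{polygon face} $P_v$. The other faces are \emph{ordinary}. Set $\sigma(P_v)=4$, and for an ordinary face $f$ set $\sigma(f)=4-\deg(f)$, or $\sigma(f)=-4-\deg(f)$ if $f$ is the outer face. These \emph{supplies} sum to zero.

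\begin{lemma}[{\cite[Section 4]{D}}]\label{le:flow}
Give each wedge $\theta$ an integer $\varphi(\theta)$, read as a flow from the polygon face to the ordinary face at $\theta$. Some embedding-preserving OPVR has $\varphi(\theta)$ more convex than reflex corners in each wedge $\theta$ if and only if every face $f$ has net outflow $\sigma(f)$. In that case there is one with exactly $\max\{0,-\varphi(\theta)\}$ reflex corners in $\theta$. Its construction time, width, and height are linear in the size of $\bG$ plus the number of corners. Moreover, every 1-plane graph has an embedding-preserving OPVR.
\end{lemma}

Let $K$ be a cycle of $\bG$ and let $Y$ be the set of faces on one side of $K$. Suppose that every expansion edge of $K$ has its polygon face outside $Y$. Let $p$ be the number of times that $K$ enters the boundary of a polygon face. Let $t$ be the number of crossings where $K$ has angle $\frac{3\pi}2$ towards $Y$, minus the number where it has angle $\frac\pi2$. In an OPVR, $K$ is an orthogonal polygon, and it has angle $\frac\pi2$ towards $Y$ wherever it enters or leaves the boundary of a polygon face. Summing its angles, and using Lemma~\ref{le:flow} for the first equality, we get
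\begin{equation}\label{eq:turn}
\sigma(Y)=\#\{\text{reflex corners on }K\}-\#\{\text{convex corners on }K\}=\pm4-2p+t .
\end{equation}
Here the corners are those of the vertex polygons, and the sign is $+$ exactly when $Y$ is the bounded side.

A set of faces of $\bG$ is \emph{closed} if, with each polygon face, it contains all adjacent faces.

\begin{lemma}\label{le:positive}
Let $G$ be 1-plane, and let $X$ be a closed set of faces that is connected in the dual of $\bG$. If $\sigma(X)>0$, then $X$ consists of the faces inside a configuration $C$, the polygon faces of the poles excluded, and $\sigma(X)=\wt(C)$.
\end{lemma}
\begin{proof}
Delete $X$ from the dual, and let $Y_1,\dots,Y_r$ be the complements of the components that remain. Each $Y_i$ is connected, and so is its complement. Hence $Y_i$ is one side of a cycle $K_i$ of $\bG$. Every edge of $K_i$ has a face of $X$ on the side of $Y_i$, and $X$ is closed, so~\eqref{eq:turn} applies. The supplies sum to zero, which gives $\sigma(X)=\sum_i\sigma(Y_i)$.

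As $G$ is 1-plane, each $K_i$ has $t\le p$. Thus $\sigma(Y_i)\le-4$ if $Y_i$ is unbounded. At most one $Y_i$ is bounded. For this one $p\ge2$, because a link has distinct ends, and so $\sigma(Y_i)\le4-p\le2$. Therefore $r=1$ and $X$ is the bounded side of $K_1$. Now $4-2p+t>0$ forces $(p,t)$ to be $(2,1)$, $(2,2)$, or $(3,3)$. Consecutive polygons on $K_1$ are distinct, hence all of them are. The three cases are the three kinds of configuration, and the supply equals the weight in each.
\end{proof}

\begin{theorem}\label{th:minmax}
Let $G$ be a 1-plane graph and let $h(v)\ge0$ be an integer for each vertex $v$. The following are equivalent.
\begin{enumerate}
\item[(a)] $G$ has an embedding-preserving OPVR with at most $h(v)$ reflex corners at each $v$.
\item[(b)] All configurations can be satisfied with at most $h(v)$ tokens at each $v$.
\item[(c)] Every packing $\C$ has $\wt(\C)\le\sum_{v\in U(\C)}h(v)$.
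\end{enumerate}
In particular, $\vc(G)$ is the maximum of $\lceil\wt(\C)/|U(\C)|\rceil$ over the nonempty packings, or $0$ if there is none.
\end{theorem}
\begin{proof}
If (a) holds, put a token at each reflex corner. Equation~\eqref{eq:turn}, applied to the inner boundary of each configuration, gives (b). Next, (b) implies (c), since a token lies inside at most one member of a packing.

Assume (c). As in~\cite{D}, build a network on the faces of $\bG$, with supplies $\sigma$, and add a node $v^-$ of supply zero for each vertex $v$. A wedge of $v$ in an ordinary face $f$ gives unbounded arcs $P_v\to f$ and $f\to v^-$. The arc $v^-\to P_v$ has capacity $h(v)$. By Lemma~\ref{le:flow}, a feasible flow gives (a).

If there is no feasible flow, the supply of some node set $A$ exceeds the capacity leaving it. No unbounded arc leaves $A$, so the set $X$ of faces in $A$ is closed, and so are its components in the dual. By Lemma~\ref{le:positive}, the components of positive supply form a packing $\C$ with $\wt(\C)\ge\sigma(X)$. For $v\in U(\C)$, the face $P_v$ is adjacent to a component that does not contain it. Hence $P_v\notin A$ and $v^-\in A$. The capacity leaving $A$ is thus at least $\sum_{v\in U(\C)}h(v)\ge\wt(\C)\ge\sigma(X)$, a contradiction.
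\end{proof}

\begin{corollary}
The vertices in a set $R$ can all be rectangles in one embedding-preserving OPVR of a 1-plane graph if and only if no configuration has all its poles in $R$. Maximizing the number of rectangles is NP-hard.
\end{corollary}
\begin{proof}
For the first part, let $h$ be zero on $R$ and large elsewhere. For the second, take a connected plane graph $M$. Next to each edge $(u,v)$ add pendant edges at $u$ and $v$ that cross and form a B-configuration with $(u,v)$. The poles of every configuration are pairwise adjacent vertices of $M$. So $R$ is feasible exactly when $R\cap V(M)$ is independent, and maximum independent set is NP-hard in planar graphs~\cite{GJS}.
\end{proof}

\section{Test and Optimization over All Re-embeddings}\label{se:opt}

This section proves the following theorem.

\begin{theorem}\label{th:main}
Let $G$ be a 2-connected 1-plane graph with $n$ vertices. A re-embedding of $G$, together with an OPVR of it whose vertex complexity is $\vc^*(G)$, can be computed deterministically in $n^{2+o(1)}$ time.
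\end{theorem}

\noindent\textbf{Our Approach.} Fix an integer $k$. By Theorem~\ref{th:minmax}, we must decide whether the configurations of some re-embedding can be satisfied with $k$ tokens per vertex. We process an $SPQR$-tree from the leaves to the root, and show that a component affects the rest of the graph only through three integers and two bits. The freedom to flip a component is modeled as one extra token, which may be put on either side of it. This turns each rigid component into a covering problem, which we solve first.

\subsection{A covering problem}

A \emph{demand system} has a finite set of \emph{slots}, each owned by a \emph{site}. Each site $y$ has a budget $h(y)$. There is also a family $\D$ of sets of slots, the \emph{members}, each with a demand $d(D)$. A \emph{pole} of a member $D$ is a site that owns a slot in $D$ and a slot outside $D$. A placement of tokens in the slots is \emph{feasible} if each site respects its budget and, for each member $D$, the poles of $D$ have at least $d(D)$ tokens in $D$.

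A family is \emph{laminar} if any two of its sets are nested or disjoint. The system is \emph{tame} in either of two cases.
\begin{enumerate}
\item[(i)] $\D$ is laminar. Then we call all members \emph{inner}, and we let $Z=Z_1$ be the set of all slots and $m=1$.
\item[(ii)] A member $Z$ of demand $2$ is partitioned into \emph{strips} $Z_1,\dots,Z_m$. Every other member is a proper prefix $Z_1\cup\dots\cup Z_i$ of demand $1$, a proper suffix $Z_{i+1}\cup\dots\cup Z_m$ of demand $1$, or an \emph{inner} member. The inner members form a laminar family and each lies in one strip.
\end{enumerate}

\begin{lemma}\label{le:hall}
A tame system has a feasible placement if and only if, for every set of pairwise disjoint members, the total demand is at most the total budget of their poles. One circulation problem decides this and finds the placement.
\end{lemma}
\begin{proof}
The condition is clearly necessary. Order the inner members by inclusion in a forest whose roots are the strips. The network has the nodes of this forest, a node $\rho$, and two nodes $y^-,y^+$ per site. Its arcs are listed below, and only those in item 4 have finite capacity.
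\begin{enumerate}
\item An arc enters each inner member $D$ from its parent, with lower bound $d(D)$. An arc enters each strip from $\rho$. In case (ii) we add one to the lower bound of $\rho\to Z_1$ and one to that of $\rho\to Z_m$.
\item There is an arc $Z_i\to Z_{i+1}$ unless $Z_1\cup\dots\cup Z_i$ is a prefix member, and an arc $Z_{i+1}\to Z_i$ unless $Z_{i+1}\cup\dots\cup Z_m$ is a suffix member.
\item Each slot in $Z$, owned by $y$, gives an arc to $y^-$ from the lowest forest node that contains it.
\item The arc $y^-\to y^+$ has capacity $h(y)$.
\item If $y$ owns a slot outside $Z$, there is an arc $y^+\to\rho$. If its slots lie in one strip, there is an arc from $y^+$ to the lowest forest node containing them all. Otherwise $y^+$ has arcs to $Z_i,Z_{i+1},\dots,Z_j$, where $Z_i$ and $Z_j$ are the first and last strips with a slot of $y$.
\end{enumerate}

Given an integer circulation, read the flows in item 3 as tokens. The budgets are respected. For a member $D$, let $A$ consist of $D$ (or of its strips, if $D$ is not inner), all their descendants, and the nodes of the sites whose slots all lie in $D$. At least $d(D)$ units enter $A$. The only arcs leaving $A$ are those of the slots in $D$ owned by poles of $D$. Thus the placement is feasible.

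If there is no circulation, the lower bounds entering some node set $A$ exceed the capacity leaving it. No unbounded arc leaves $A$, so $A$ is closed under taking descendants. Also $\rho\notin A$, as otherwise no lower bound would enter $A$. Select the inner members in $A$ whose parent is not in $A$. Select also the maximal runs of consecutive strips in $A$ that include $Z_1$ or $Z_m$; by item 2 these runs are members. The selected members are disjoint, and their total demand is the sum of the lower bounds entering $A$.

Let $y$ be a pole of a selected member $D$. Then $y^-\in A$. On the other hand $y^+\notin A$, because $y^+$ has an arc to $\rho$, to a proper ancestor of $D$, or to the strip next to the run $D$. So the budgets of all these poles count in the capacity leaving $A$, and the condition fails.
\end{proof}

\subsection{The decomposition and its invariants}

Let $H$ be the planarization of $G$ plus a \emph{helper edge} between any two real vertices that are joined by a bent link and not by an uncrossed edge. Helper edges do not count as links. The graph $H$ is simple and 2-connected, and each dummy vertex is the hub of a wheel. A wheel fixes the rotation at its hub up to reversal, so every planar embedding of $H$ yields a re-embedding of $G$. Conversely, a re-embedding extends to $H$ by drawing each helper edge along the light side of a bent link.

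The outer face of a re-embedding has an uncrossed edge or a bent link on its boundary. We try all $O(n)$ choices for its ends $u_0,v_0$. For each choice we add a parallel helper edge $e_0=(u_0,v_0)$, require it to be on the outer face, and root the $SPQR$-tree~\cite{DT} of $H+e_0$ at $e_0$.

Each non-root node $\mu$ has a pertinent graph $H_\mu$, attached to the rest at two \emph{terminals}. A \emph{lens drawing} of $H_\mu$ is a planar drawing in a closed disk, the \emph{lens}, that touches the boundary exactly at the terminals. They split the boundary into a \emph{left side} and a \emph{right side}. By the basic property of $SPQR$-trees, the lens drawings of $H_\mu$ are obtained by drawing the skeleton of $\mu$, without its reference edge, in a lens, and replacing each virtual edge with a thin lens that holds a lens drawing of the corresponding child. For a $P$-node we choose an order of the children, none of which is a $P$-node. For an $S$- or $R$-node the skeleton is simple and its drawing is unique up to reflection.

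\begin{property}\label{pr:kite}
A dummy vertex $p$ is in no separation pair of $H$. It lies in the skeleton of an $R$-node, where its edges are its four fragments. Each face of this skeleton at $p$ is a triangle, and lies on the light side of the bent link on its boundary.
\end{property}
\begin{proof}
For any vertex $z$, every component of $H-\{p,z\}$ contains a neighbor of $p$, and the neighbors of $p$ other than $z$ induce a connected graph. So $\{p,z\}$ does not separate $H$, and the second statement follows as $p$ has degree four. Two skeleton vertices that are adjacent in $H$ are adjacent in the skeleton. Hence a bent link $y,p,z$ is closed to a triangle by a skeleton edge. A vertex on the light side of this triangle would be separated from $p$ by $\{y,z\}$, but the skeleton is 3-connected.
\end{proof}

We call these triangles \emph{kite faces}. From now on fragments are treated as ordinary skeleton edges and their $Q$-nodes are ignored, so all terminals are real.

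Let $\mu$ have terminals $u,v$. A \emph{solution} for $\mu$ is a lens drawing of $H_\mu$ with tokens in the lens, such that all its configurations are satisfied and each vertex other than $u,v$ has at most $k$ tokens. It \emph{attains} a pair $(a,b)$ if $u$ has at most $a$ tokens and $v$ at most $b$. Let $F_\mu$ be the set of attained pairs. We need two more notions.
\begin{itemize}
\item A bent $uv$-link splits the lens into two parts. It is \emph{exposed} if the part on its heavy side contains no token of $u$ or $v$.
\item A solution is \emph{shielded} if it remains a solution when the left side of the lens is regarded as an additional bent $uv$-link that leans right. Let $F'_\mu\subseteq F_\mu$ be the set of pairs attained by shielded solutions.
\end{itemize}
If some $F_\mu$ is empty, the test fails for the current $k$ and $e_0$. Otherwise we establish the following invariants.

\begin{description}
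\item[I1.] $F_\mu=\{(a,b): a\ge\alpha_\mu,\ b\ge\beta_\mu,\ a+b\ge\gamma_\mu\}$ for nonnegative integers with $\gamma_\mu\ge\alpha_\mu+\beta_\mu$. A pair of $F_\mu$ is \emph{minimal} if $a+b=\gamma_\mu$. Every pair of $F_\mu$ dominates a minimal one.
\item[I2.] The node $\mu$ is firm or loose. It is \emph{firm} if every pair of $F_\mu$ is attained with no exposed link. It is \emph{loose} if every solution with exactly $\gamma_\mu$ tokens at the terminals has an exposed link, and every pair of $F_\mu$ is attained with all bent $uv$-links leaning right.
\item[I3.] If $\mu$ is an $S$- or $R$-node and $F'_\mu$ contains a minimal pair, then $F'_\mu=F_\mu$.
\end{description}

An $S$- or $R$-node is \emph{absorbing} if $\gamma_\mu\ge1$ and $F'_\mu=F_\mu$. A $Q$-node is firm and has $\alpha_\mu=\beta_\mu=\gamma_\mu=0$.

\subsection{Processing the nodes}

\begin{lemma}\label{le:rigid}
Let $\mu$ be an $S$- or $R$-node with terminals $u,v$, whose children satisfy the invariants. Then $\mu$ satisfies them, and membership in $F_\mu$ and in $F'_\mu$ reduces to the feasibility of tame systems. If $H_\mu$ has no bent $uv$-link, then $\mu$ is firm. If it has one, then $F'_\mu=F_\mu$, and either $\gamma_\mu=0$ and $\mu$ is loose, or $\mu$ is absorbing and no solution has an exposed link.
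\end{lemma}
\begin{proof}
Fix one reflection of the skeleton. Let $S$ be the plane graph obtained from it by replacing the reference edge with the two sides of the lens, which are the only parallel edges of $S$. An edge of $S$ is \emph{plain} if both its ends are real, that is, if it is a virtual edge or a side. A kite face has exactly one plain edge.

Let $\Delta$ be the boundary of the lens, or a triangle of $S$ that contains no bent link. Such a triangle consists of three plain edges, or of one plain edge and a crossed edge of $G$. A plain edge $e$ of $\Delta$ has
\begin{itemize}
\item \emph{type 1} if the face inside $\Delta$ at $e$ is a kite face, which is then said to \emph{support} $\Delta$;
\item \emph{type 2} if it does not have type 1 and it is the virtual edge of a loose child;
\item \emph{type 3} if it does not have type 1, it is the left side, and we are computing $F'_\mu$.
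\end{itemize}
We call $\Delta$ \emph{critical} if each of its plain edges has a type and its supporting faces have distinct dummy vertices. Its \emph{core} is its interior minus the supporting faces. The core is bounded by a simple cycle $K(\Delta)$, in which the edges of type 1 are replaced by bent links that lean into the core.

For a pair $(a,b)$ we define a demand system. The real vertices of $S$ are sites, with budgets $a$ for $u$, $b$ for $v$, and $k$ for the others. Each wedge of $S$, also in the outer face, is a slot owned by its vertex. The remaining slots and the members are as follows.
\begin{itemize}
\item The virtual edge of a child $\nu$ carries two slots, one owned by each terminal. The two singletons and their union are members, with demands $\alpha_\nu$, $\beta_\nu$, and $\gamma_\nu$.
\item Each loose child has a new site of budget one, its \emph{switch}. The switch owns one slot in each of the two faces next to the virtual edge.
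\item For each critical $\Delta$, the slots in the core form a member. These are the slots in its faces and on the virtual edges strictly inside it. The demand is $2$ for the lens boundary and $1$ for a triangle.
\end{itemize}
The poles of the member given by $\Delta$ are the real vertices of $\Delta$ and the switches of its edges of type 2.

\begin{claim}\label{cl:tame}
The system is tame.
\end{claim}
\begin{proof}
Suppose that $\Delta$ and $\Delta'$ are critical and $\Delta$ lies within $\Delta'$. A supporting face of $\Delta'$ inside $\Delta$ has its plain edge on $\Delta'$, hence on $\Delta$, so it supports $\Delta$ too. Thus the cores are nested. Also, two triangles of a simple plane graph have nested or disjoint interiors, and no core separates the two slots of a virtual edge. Whether a side of the lens has a type does not depend on $\Delta$. So if some side has no type, the members form a laminar family.

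Otherwise the lens boundary is critical. Let $Z$ be its member. A triangle containing a side consists of that side and a path of length two from $u$ to $v$, its \emph{chord}. Distinct chords are internally disjoint and are ordered from left to right. Let $L$ be the member of a triangle with the left side and chord $\pi$, and let $R$ be the member of a triangle with the right side and chord $\pi'$. If $\pi$ equals $\pi'$ or is to its left, then $L\cap R=\emptyset$. Otherwise $L\cup R=Z$, because a kite face between the two chords supports at most one of the two triangles. Hence all the sets $L$ and $Z\setminus R$ form a chain, which cuts $Z$ into strips. By the first paragraph, each remaining member is contained in or disjoint from each $L$ and each $R$, so it lies in one strip. These members form a laminar family, and we are in case (ii).
\end{proof}

\begin{claim}\label{cl:suff}
A feasible placement yields a solution that attains $(a,b)$, and that is shielded if we are computing $F'_\mu$.
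\end{claim}
\begin{proof}
The tokens on the virtual edge of a child $\nu$ form a pair of $F_\nu$. If $\nu$ is firm, take a solution for this pair with no exposed link. If $\nu$ is loose, take one in which all bent links between its terminals lean the same way, and reflect it so that they lean towards a face with no token of its switch. Add tokens at the terminals, if necessary, to match the pair exactly. Keep the tokens in the wedges of $S$ inside the lens.

Let $C$ be a configuration not contained in the lens of a child. When we compute $F'_\mu$, it may use the left side as a link. Suppose that $C$ runs through a child with terminals $y,z$ and that the rest of $C$ is one bent link. The skeleton is simple, so this link is neither the left side nor in another child. It therefore lies in $S$, and its kite face is next to the virtual edge $(y,z)$. Then the interior of $C$ is on the light side of the link, which is impossible. It follows that whenever $C$ runs through a child, it does so along a single bent link, and $\wt(C)=1$. If one such link is not exposed in its own lens, then $C$ is satisfied. So assume that all are exposed. Then the children concerned are loose, and their switches have no token on the inner side of $C$.

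Replace each bent link of $C$ by a plain edge: a link in a child by the virtual edge, a link in $S$ by the plain edge of its kite face, and the left side by itself. Two links of $C$ cannot give the same edge, for the interior of $C$ would again be on a light side. We obtain the lens boundary if $C$ is a W-configuration, and a triangle without bent links otherwise. Call it $\Delta$. The kite faces just used lie outside $C$ and inside $\Delta$, so they support $\Delta$. Hence every plain edge of $\Delta$ has a type.

If $\Delta$ is not critical, it is a triangle $x,y,z$ in which the supporting faces at two edges, say $(x,y)$ and $(y,z)$, share a dummy vertex $p$. Then $x,p,z$ is a crossed edge of $G$. With the third edge of $\Delta$ it forms a critical triangle, which we use in place of $\Delta$. In both cases the core of $\Delta$ is inside $C$, the real vertices of $\Delta$ are poles of $C$, and the demand of $\Delta$ is $\wt(C)$. No switch contributes to this demand, so $C$ is satisfied.
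\end{proof}

\begin{claim}\label{cl:nec}
A solution with the chosen reflection that attains $(a,b)$, and that is shielded if we are computing $F'_\mu$, yields a feasible placement.
\end{claim}
\begin{proof}
The solution restricts to a solution for each child. Put the tokens that the terminals of a child have in its lens on the virtual edge, and leave the other tokens of the vertices of $S$ in their wedges. Now consider a loose child $\nu$. If its solution has an exposed link, choose one and put the token of the switch on its light side. Otherwise, by I2, the terminals have more than $\gamma_\nu$ tokens, and one of them can be removed from the virtual edge without leaving $F_\nu$. Move it to the wedge of the same vertex on one side of the edge, and put the token of the switch on the other side. The moved token stays in every core that contained it. The demands of all children are met.

Let $\Delta$ be critical. If an edge of type 2 has the token of its switch or its moved token on the inner side, the demand of $\Delta$ is met. Otherwise the child at each edge of type 2 has an exposed link that leans into the core. Substituting these links into $K(\Delta)$ gives a configuration $C$ whose weight is the demand of $\Delta$. The tokens that satisfy $C$ are not in the lenses of the edges of type 2, since the links are exposed. So they are in the core.
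\end{proof}

By the claims and Lemma~\ref{le:hall}, $F_\mu$ is defined by one inequality for each set of disjoint members. This inequality is independent of $(a,b)$ or is a lower bound on $a$, on $b$, or on $a+b$, according to which terminals are poles. This gives I1. The system for $F'_\mu$ differs only by additional members that use the left side, and these have both $u$ and $v$ as poles. So for either reflection, and hence for their union, $F'_\mu$ is obtained from $F_\mu$ by imposing a lower bound on $a+b$. This gives I3.

A bent $uv$-link of $H_\mu$ must lie in $S$, with its kite face at a side of the lens. If there is none, $\mu$ is firm. Suppose there is one. We can reflect $S$ so that the left side has type 1. Then the two systems coincide, and $F'_\mu=F_\mu$. If $\gamma_\mu=0$, the link is unique, as two would form a W-configuration, and so $\mu$ is loose. If $\gamma_\mu\ge1$, every solution has a token of a terminal inside some configuration. Such a token is not in a kite face at a side of the lens, so it is on the heavy side of every bent $uv$-link. Thus no link is exposed, and $\mu$ is firm and absorbing.
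\end{proof}

\begin{lemma}\label{le:parallel}
Let $\mu$ be a $P$-node with terminals $u,v$, whose descendants satisfy the invariants. Then $\mu$ satisfies them, and $\alpha_\mu,\beta_\mu,\gamma_\mu$ are the sums of the corresponding values of the children. The node $\mu$ is loose if it has a loose child and no absorbing child, and it is firm otherwise.
\end{lemma}
\begin{proof}
A solution restricts to solutions for the children, so the three inequalities in I1 are necessary. Conversely, take a pair that satisfies them, with equality in the third. It is a sum of minimal pairs of the children. Arrange the children from left to right as follows: first those that are neither loose nor absorbing, then the loose ones, and then the absorbing ones. By Lemma~\ref{le:rigid}, the first group has no bent $uv$-links, and we may use shielded solutions in the other two. A loose child has no token at $u$ or $v$. Its bent $uv$-link therefore leans right, or it would form an unsatisfied W-configuration with the left side of its lens.

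A configuration $C$ not contained in one child consists of a path from $u$ to $v$ in a child $\nu$ and another in a child $\nu'$ to its right. If the path in $\nu$ is a bent link, then $\nu'$ is in one of the last two groups. The path in $\nu'$ and the left side of its lens form a configuration inside $C$, with the same poles and weight. It is satisfied because the solution is shielded, and so is $C$. Otherwise $\wt(C)=1$ and the path in $\nu'$ is a bent link that leans left. Then $\nu'$ is absorbing, the link is not exposed, and $C$ is satisfied. This proves I1.

In this solution only the links of loose children can be exposed. They are not if there is an absorbing child, since it has a token of $u$ or $v$ to their right. So $\mu$ is firm unless it has a loose child and no absorbing child. In the remaining case all bent $uv$-links of our solution lean right.

Still in this case, consider any solution with exactly $\gamma_\mu$ tokens at the terminals. Exactly $\gamma_\nu$ of them are in the lens of each child $\nu$, and none is elsewhere. Take the bent $uv$-link $\ell$ of a loose child, leaning right without loss of generality. Suppose that $\ell$ is not exposed. Then some child $\nu$ to its right has $\gamma_\nu\ge1$; take the first. There is no token of $u$ or $v$ between $\ell$ and the lens of $\nu$. Hence every configuration formed by $\ell$ and a path of $\nu$ is satisfied by tokens in that lens, which means that the solution for $\nu$ is shielded. It attains a minimal pair, so $\nu$ is absorbing by I3. This contradiction shows that $\mu$ is loose.
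\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:minmax}, $\vc^*(G)\le k$ if and only if, for some choice of $e_0$, the child $\xi$ of the root has $(k,k)\in F_\xi$. No wedge needs more than two tokens, so $\vc^*(G)$ and all values $\alpha_\mu,\beta_\mu,\gamma_\mu$ are $O(n)$. At an $S$- or $R$-node we find these three values by binary search, and we test one minimal pair for membership in $F'_\mu$. This takes $O(\log n)$ circulation problems. Lemma~\ref{le:parallel} handles the $P$-nodes directly.

The network for a plane graph $S$ has size $O(|S|)$. Indeed, $S$ has $O(|S|)$ triangles, which can be listed in linear time~\cite{CN}. Also, a site other than a terminal lies on at most one chord, so its slots span at most three strips. The strips and the forest are found in $O(|S|\log|S|)$ time by traversing the dual of $S$, where a core is entered or left only across the at most six edges of $K(\Delta)$. The skeletons have total size $O(n)$, so one value of $k$ and one choice of $e_0$ take $n^{1+o(1)}$ time. Binary search on $k$ over all choices of $e_0$ takes $n^{2+o(1)}$ time.

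The re-embedding is recovered from the root downwards, following Claim~\ref{cl:suff} and Lemma~\ref{le:parallel}. The flow in the proof of Theorem~\ref{th:minmax} then describes an OPVR with $O(n^2)$ corners, which Lemma~\ref{le:flow} constructs in $O(n^2)$ time.
\end{proof}

We remark that a single, arbitrary choice of $e_0$ gives in $n^{1+o(1)}$ time a re-embedding that is within one of the optimum. Indeed, moving the outer face destroys at most one member of a packing, so by Theorem~\ref{th:minmax} it changes $\vc$ by at most one.

\section{Hardness with Cut Vertices or Two Crossings per Edge}\label{se:hard}

The blocks of a graph cannot be optimized separately. If a block is drawn inside a configuration of another block, its reflex corners at the cut vertex serve that configuration too, but they cannot be divided between two disjoint configurations.

\begin{theorem}\label{th:cut}
It is NP-hard to decide whether a connected 1-plane graph $G$ has $\vc^*(G)\le2$.
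\end{theorem}
\begin{proof}
Satisfiability is NP-hard for formulas with a planar incidence graph in which each clause has two or three literals, each variable occurs at most three times, and each literal at most twice~\cite{DJ}. Replace each occurrence of a literal $\ell$ with a new variable $y$ and add the clause $\bar y\vee\ell$. This preserves satisfiability and the restrictions, and raises the girth of the incidence graph above six. We work with two disjoint copies of the resulting formula.

A \emph{gadget} on two or three poles is a W- or T-configuration whose inner fragments end at distinct new vertices, all joined by uncrossed edges to a new \emph{hub}. In any re-embedding, the \emph{inside} of the gadget is the side of its cycle that contains the hub. The links of the cycle lean to the inside, so the cycle is a configuration if its inside is bounded. Each face of the gadget on the inside touches at most one pole.

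For each variable $x$, take vertices $x,\bar x,v_x$ and gadgets on $\{v_x,x\}$ and on $\{v_x,\bar x\}$. For each clause, take a gadget on its literals. A clause with two literals gets a new third pole $z$, and we add two gadgets on $\{z,z'\}$, where $z'$ is also new. A variable has at most three occurrences, so all gadgets can be drawn with disjoint bounded insides. Add uncrossed paths of length two between poles, outside the gadgets, until the graph is 2-connected, and call it $M$. Finally, attach at each $v_x$ a \emph{pendant}, made of three gadgets on $\{v_x,z_x\}$ with $z_x$ new. This is $G$.

Suppose that the formula is satisfiable. Keep the embedding of $M$. Draw each pendant with its outer face on the inside of its first gadget, and put it inside the gadget between $v_x$ and the true literal of $x$. Put two tokens of $v_x$ in the second gadget of the pendant and two tokens of $z_x$ in the third. Each false literal puts two tokens in its gadget with $v_x$, and each true literal puts one in each of its clauses. Each pair $z,z'$ puts two tokens in each of its two gadgets. All gadgets with a bounded inside are now satisfied.

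Hubs and middle vertices of added paths have no bent links, so they are not poles of configurations. Neither are the neighbors of hubs, which have degree two. By the girth condition, every configuration is therefore a clause gadget, or a W-configuration that contains a gadget with the same two poles. All are satisfied, and $\vc^*(G)\le2$.

Conversely, suppose that a re-embedding is satisfied with two tokens per vertex. Each component of $M$ minus a gadget is attached to at least two of its poles, and so it avoids the inside. Hence the gadgets of $M$ have disjoint insides. The same holds within each pendant. The \emph{body} of a pendant is the complement of its face that contains $M-v_x$. The bodies are disjoint, and each lies, apart from $v_x$, in one face of $M$ incident to $v_x$. So the insides and bodies of one copy of the formula are disjoint from those of the other, and in one copy they are all bounded. Consider that copy.

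At least two gadgets of each pendant have their insides in the body. They need four tokens, so both tokens of $v_x$ are in the body. One of the two gadgets of $M$ at $v_x$ therefore has no token of $v_x$, and uses both tokens of its literal. Set this literal to false. Likewise, each $z$ uses both its tokens in its gadgets with $z'$. So the token in each clause gadget belongs to a true literal.
\end{proof}

The next reduction adapts the tendrils of Garg and Tamassia~\cite{GT}, in the form used by Jansen \emph{et al.}~\cite{J}.

\begin{theorem}\label{th:two}
For every fixed $\varepsilon>0$, it is NP-hard to distinguish $\vc^*(G)=0$ from $\vc^*(G)\ge n^{1-\varepsilon}$ for 2-connected embedded graphs $G$ with $n$ vertices and at most two crossings per edge.
\end{theorem}
\begin{proof}
Given a simple planar triangulation with polynomially bounded integer edge weights $c(e)\ge0$, it is NP-hard to decide whether it has an orientation with equal incoming and outgoing weight at every vertex~\cite{J}. Let $D$ be its dual, a 3-connected plane graph with $N$ vertices. Let $\lambda$ be a large integer.

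Replace each edge $e=(u,v)$ of $D$ with $m=\lambda c(e)>0$ by a \emph{spiral}. It consists of an uncrossed path $u=w_0,w_1,\dots,w_{2m+1}=v$ and the edges
\[
e_0=(w_0,w_2),\qquad e_i=(w_{2i-1},w_{2i+2})\ \ (0<i<m),\qquad e_m=(w_{2m-1},w_{2m+1}),
\]
drawn on one side of the path. The only crossings are the points $p_i$ where $e_{i-1}$ crosses $e_i$. The resulting graph $G$ is 2-connected and has at most two crossings per edge.

In any re-embedding, the chains $u,p_1,\dots,p_m,v$ and the edges of weight zero form a subdivision of $D$, whose embedding on the sphere is unique. The path $w_1,\dots,w_{2m}$ lies in one of the two faces next to its chain, and at every $p_i$ the chain has angle $\frac{3\pi}{2}$ towards that face. These choices orient the edges of positive weight of the triangulation. If the orientation is not balanced, the boundary of some face of $D$ has $t\ge\lambda$ and $p\le N$ in~\eqref{eq:turn}. Then some polygon has at least $(\lambda-2N-4)/N$ reflex corners. As $n=N+2\lambda\sum_ec(e)$, this is at least $n^{1-\varepsilon}$ for a suitable polynomially bounded $\lambda$.

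Now flip the spirals according to a balanced orientation. By Theorem~\ref{th:minmax}, the plane graph $D$ has a flow $\varphi\ge0$ as in Lemma~\ref{le:flow}. We extend it to $G$, with value zero in the new wedges at the vertices of $D$. A spiral has one inner face at each edge $(w_j,w_{j+1})$. This face has supply $-2$ if $j$ is even and $0<j<2m$, and supply $-1$ otherwise. Let each $w_j$ with $1\le j\le2m$ send one unit to the face at $(w_j,w_{j+1})$ and, if $j$ is odd, one to the face at $(w_{j-1},w_j)$. This serves the inner faces. The remaining $5m$ units go to the face of $D$ along the path, whose degree has grown by $4m$. So this face has a surplus of $m$, while the face along the chain has a deficit of $m$. These amounts cancel at every face, because the orientation is balanced. We obtain a nonnegative flow, and $\vc^*(G)=0$.
\end{proof}

\section{Vertex Complexity Bounds for All 1-plane Graphs}\label{se:bounds}

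For a 1-plane graph $G$, let $s(G)$ be the maximum number of components of $G-\{u,v\}$ over all pairs $u,v$. Thus $s(G)=1$ if $G$ is 3-connected. Let $\omega(G)$ be the maximum number of W-configurations with the same two poles and pairwise disjoint interiors.

\begin{lemma}\label{le:count}
Let $s=s(G)$ and $\omega=\omega(G)$, and let $\C$ be a packing with set of poles $U$. Then $\wt(\C)\le\min\{6s-2,\,6\omega+5\}\,|U|$. If $\C$ contains no B-configuration, then $\wt(\C)\le\min\{6s-4,\,6\omega+2\}\,|U|$.
\end{lemma}
\begin{proof}
Call a pair $\{u,v\}$ \emph{used} if a member of $\C$ has a bent $uv$-link. Pushing one such link per pair slightly to its light side gives a simple plane graph on $U$, so at most $3|U|$ pairs are used. Let $\tau$ be the number of T-configurations in $\C$. Joining a point inside each to its poles gives a bipartite plane graph. Hence $3\tau\le2(\tau+|U|)$, that is, $\tau\le2|U|$.

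At most two B-configurations of $\C$ have poles $u,v$, one on each side of the edge $(u,v)$. If there are two, their bent links form a W-configuration, whose interior consists of their interiors and this edge. So the members with exactly these two poles have weight at most $2\omega+1$, and at most $2\omega$ if there is no B-configuration. Summing over the used pairs and adding $\tau$ gives the bounds in $\omega$.

For the bounds in $s$, divide the weight of each member equally among its bent links. A bent link belongs to at most one member, and receives $\frac13$ in a T-configuration and $1$ otherwise. Fix a used pair $\{u,v\}$. The bent $uv$-links of the members cut the sphere into \emph{sectors}. Vertices in different sectors are in different components of $G-\{u,v\}$, so at most $s$ sectors contain a vertex. Let each link pass its charge to the sector on its heavy side, which does contain a vertex. Every sector gets at most $2$. If $U=\{u,v\}$, then $\wt(\C)\le2s\le(6s-4)|U|$.

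Otherwise take $z\in U\setminus\{u,v\}$. It is in the interior of no member. So its sector gets no charge from a W-configuration and, by the previous observation on B-configurations, it gets a charge from at most one of those. This sector gets at most $\frac43$, or $\frac23$ if $\C$ has no B-configuration. The pair thus carries at most $2(s-1)+\frac43$, or $2(s-1)+\frac23$, respectively. It remains to multiply by $3|U|$.
\end{proof}

\begin{theorem}\label{th:upper}
Let $G$ be a 1-plane graph with $n$ vertices, $s=s(G)$, and $\omega=\omega(G)$. Then
\[
\omega\le\vc(G)\le\min\{6s-2,\ 6\omega+5\}.
\]
Moreover, the same graph has a 1-planar embedding $G'$ with $\vc(G')\le\min\{6s-4,\ 6\omega+2\}$. If $s$ or $\omega$ is bounded, OPVRs within these bounds can be computed in $n^{1+o(1)}$ time on a grid of size $O(n)\times O(n)$.
\end{theorem}
\begin{proof}
The first statement follows from Theorem~\ref{th:minmax} and Lemma~\ref{le:count}. To obtain $G'$ we reroute edges, as Alam \emph{et al.}~\cite{ABK} do for 3-connected graphs. Consider each edge $(u,v)$ once. If the current drawing has bent $uv$-links, list them from left to right, starting and ending at the unbounded sector. Redraw $(u,v)$ without crossings along the light side of the first link that leans right, or of the last link if none leans right.

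All links to the left of the new edge lean away from it. So a B-configuration with poles $u,v$ uses a link to its right that leans left. It then contains the W-configuration formed by this link and the first link that leans right. Rerouting never creates or moves a bent link. Hence every W- or T-configuration of $G'$ is one of $G$, and every B-configuration of $G'$ contains a W-configuration of $G$ with the same poles. A packing of $G'$ thus yields a packing of $G$ with no B-configuration, the same poles, and at least the same weight. Lemma~\ref{le:count} and Theorem~\ref{th:minmax} give the bound.

The lists of links can be read from the rotations at the vertices, after one traversal of the faces from the outer face has located the unbounded sectors. So $G'$ is found in $O(n)$ time. One flow computation and Lemma~\ref{le:flow} produce each drawing.
\end{proof}

\begin{corollary}\label{co:wfree}
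A 1-plane graph without W-configurations has an embedding-preserving OPVR of vertex complexity at most $5$, and a 1-planar OPVR of vertex complexity at most $2$. A family of graphs has 1-planar OPVRs of bounded vertex complexity if and only if it has 1-planar embeddings with bounded $\omega$.
\end{corollary}

To prove tightness we use two known facts about 1-planar drawings on the sphere~\cite{Ko,Su}. First, every such drawing of $K_6$ is a triangular prism with two crossing diagonals in each quadrangle. Its crossed edges cut the sphere into two regions, each incident to the vertices of one triangle, and three regions, each incident to one vertex of each triangle. Second, every such drawing of $K_{2,2,2,2}$, which has $4\cdot8-8$ edges, is a quadrangulation with two crossing diagonals in each face. Its crossed edges cut the sphere into regions that each contain one uncrossed edge and are incident to no real vertex but its ends. In both drawings, each region is on the light side of the bent links that bound it.

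\begin{theorem}\label{th:lower}
For all $\omega\ge0$ and $s\ge1$ there are arbitrarily large 2-connected 1-plane graphs $G_1,G_2,G_3$ such that:
\begin{enumerate}
\item[(a)] $\omega(G_1)=\omega$, $s(G_1)=\omega+1$, and every 1-planar OPVR of $G_1$, with any embedding, has vertex complexity at least $6\omega+2=6s(G_1)-4$;
\item[(b)] $\omega(G_2)=\omega$ and $\vc(G_2)=6\omega+5$;
\item[(c)] $s(G_3)=s$ and $\vc(G_3)=6s-2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M$ be a plane triangulation with $N$ vertices, $N$ large. In each case we exhibit a packing with poles in $M$ whose weight is at least $q(N-2)-2$, where $q$ is the claimed bound. By Theorem~\ref{th:minmax}, this suffices when $N>2q+2$.

(a) We combine the two lower bound constructions of~\cite{D}. Extend each face of $M$ to a $K_6$ with three new vertices. Extend each edge of $M$ to $\omega$ copies of $K_{2,2,2,2}$, each with six new vertices. Call these subgraphs \emph{pieces}. Each $K_6$ is drawn in its face as a T-configuration, and the copies of $K_{2,2,2,2}$ are drawn next to their edge as disjoint W-configurations. The outer face is the triangle of new vertices of one $K_6$.

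Without the copies of $K_{2,2,2,2}$ the graph is 3-connected, so $s(G_1)=\omega+1$. For an edge $(u,v)$ of $M$, exactly $\omega+1$ bent $uv$-links lean left, and one of them is the leftmost link. Disjoint W-configurations with poles $u,v$ have distinct right boundaries among the other $\omega$. Any other pair has at most two bent links, and two such links enclose only an uncrossed edge, on their light sides. Hence $\omega(G_1)=\omega$.

Now take any 1-planar embedding of this graph and a piece $Q$. Each component of $G_1-V(Q)$, with its edges to $Q$, lies in one of the regions described above, and it is adjacent to at least two vertices of $Q\cap M$. If $Q$ is a $K_6$, one component is adjacent to all three, since a facial triangle does not separate $M$. By the two facts, all components lie in the same region, whose real vertices are those of $Q\cap M$. Call the complement of its closure the \emph{territory} of $Q$.

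Every edge that bounds the territory of a piece has an end outside $M$, so it avoids all other territories. Each territory contains new vertices of its own piece and no others. Hence the territories are disjoint. All but at most one are bounded, and these are the interiors of T- or W-configurations. The weight of this packing is at least $(2N-4)+2\omega(3N-6)-2=(6\omega+2)(N-2)-2$.

(b) Start from the embedded graph $G_1$. Immediately to the left of each edge $(u,v)$ of $M$, add a path $u,a,b,v$ whose first and last edges cross and form a B-configuration with $(u,v)$. The new $uv$-link leans right, so $\omega$ is unchanged. The packing gains weight $3N-6$.

(c) For $s=1$ this is essentially the construction of~\cite{LMT}. Let $M$ be a double wheel with an even rim, with its faces properly colored black and white. Extend each black face to a $K_6$ as above. In each white face add a vertex adjacent to its three corners. For each edge $(u,v)$ of $M$, let $c$ be the new vertex on its white side. On its black side add crossing edges $(u,a)$ and $(v,b)$, with $a,b$ new, that form a B-configuration with $(u,v)$. Add also the uncrossed path $u,b,a,v$ and the edge $(a,c)$, which crosses $(u,v)$. This graph is 3-connected, since it arises from $M$ by repeatedly adding a vertex with at least three neighbors.

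Finally, insert $s-1$ copies of $K_{2,2,2,2}$ on $(u,v)$, drawn as W-configurations between the two bent $uv$-links, and choose the outer face within a white face. Then $s(G_3)=s$. The T-, B-, and W-configurations described form a packing of weight $(N-2)+(2s-1)(3N-6)=(6s-2)(N-2)$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:concl}

The vertex complexity of a 1-plane graph is determined by its densest packing of configurations. This formula allowed us to optimize over all re-embeddings of a 2-connected 1-plane graph, a task that is NP-hard if either hypothesis is dropped, and to find the exact worst case without assuming 3-connectivity. Three questions remain.
\begin{enumerate}
\item The quadratic time in Theorem~\ref{th:main} comes from trying all outer faces. Can an optimal re-embedding be found in almost-linear time?
\item The bounds $12$ and $22$ of~\cite{D} are achieved in linear time, whereas Theorem~\ref{th:upper} uses a flow computation. Can the bounds of Corollary~\ref{co:wfree} be achieved in linear time?
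\item Can $\vc^*$ be approximated within an additive constant for 1-plane graphs with cut vertices?
\end{enumerate}

\end{document}
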